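# Full factors and compact operators: a proof by Plancherel's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marrakchi proved that a factor is full if and only if the C\*-algebra generated by its left and right regular representations contains the compact operators. We give a short proof that starts from the definition of fullness and treats all types at once. The theory of strongly invariant states and approximate eigenstates in the original proof is replaced by one Plancherel identity and the truncation of a series.

## 1. Introduction

Let $M$ be a von Neumann algebra. Let $\lambda$ and $\rho$ be its left and right actions on $L^2(M)$, and put $A(M)=C^*(\lambda(M),\rho(M))$. A bounded net $(x_i)$ in $M$ is *centralizing* if $\|\psi(x_i\,\cdot)-\psi(\cdot\,x_i)\|\to0$ for all $\psi\in M_*$. A factor is *full* if for every such net there is a bounded net of scalars $z_i$ with $x_i-z_i\to0$ strongly.

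**Theorem 1** ([M20, Theorem A]). *A factor $M$ is full if and only if $A(M)$ contains the compact operators on $L^2(M)$.*

We assume nothing about the type of $M$, separability or $\sigma$-finiteness.

### Previous work

Connes proved the $\mathrm{II}_1$ case [C76, Theorem 2.1]. For type III, the shortest route I know in the literature has three stages.

1. Marrakchi proved a spectral gap inequality for commutators $x\zeta-\zeta x$ with vectors $\zeta\in L^2(M)$ [M16]. He gave a shorter proof in [M17].
2. Houdayer, Marrakchi and Verraedt deduced a gap for commutators with operators, valid on approximate eigenvectors of the modular operator [HMV, Theorem 3.2].
3. The restriction to approximate eigenvectors was overcome in [M20, §§3–5]. There a fixed point argument produces a singular "strongly invariant" state on $B(L^2(M))$. The main technical theorem of that paper shows that such a state is a barycenter of approximate eigenstates. A state in the support of the representing measure then contradicts stage 2.

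A later tool for such states, their implementation in ultrapowers, is developed in [M25, §2].

### What is new

We replace stage 3 by the direct computation in Section 4. It uses no singular states, ultrafilters, fixed point theorem, Hahn–Banach separation or barycenters. It also gives the following inequality, which has no modular error term.

**Theorem 2.** *Let $M$ be a full factor. There are a nonzero corner $N=pMp$, a faithful normal state $\varphi$ on $N$ with vector $\xi=\varphi^{1/2}$, and a sequence $(c_k)$ in $N$ such that $c_k\xi=\xi c_k^*$, the series $\sum_k c_k^*c_k$ converges strongly in $N$, and*
$$\|\eta-\langle\eta,\xi\rangle\xi\|^2\le\sum_k\|c_k\eta-\eta c_k^*\|^2\qquad(\eta\in L^2(N)).$$

For type III factors, this inequality with a finite family is [HMV, Conjecture C], which was proposed as a route to Theorem 1. We do not prove that conjecture. The point is that a square-summable family is easy to obtain and is enough.

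Sections 2 and 3 are streamlined versions of stages 1 and 2. Their ideas are known, but we prove them in full, so no spectral gap theorem is quoted. Staying in a corner removes the case distinction by type, and Connes' case is proved along with the others.

The proof of Theorem 1 is complete at the end of Section 4. Section 5 is a supplement. It shows that the same computation replaces approximate eigenstates in the other two applications in [M20].

### Background

We use the following textbook facts about the standard form and modular theory [H75, T].

Write $x\eta y=\lambda(x)\rho(y)\eta$, $\ \eta^*=J\eta$ and $[x,\eta]=x\eta-\eta x$. Then $(x\eta y)^*=y^*\eta^*x^*$ and $\lambda(M)'=\rho(M)$. Each $\psi\in M_*^+$ is the vector functional of a unique $\psi^{1/2}\in L^2(M)_+$, and this vector is fixed by $J$. For a projection $p\in M$ we have $L^2(pMp)=pL^2(M)p$. We write $\|x\|_\psi=\psi(x^*x)^{1/2}$ and $|D|^2=D^*D$.

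Let $\varphi$ be a faithful normal state on $N$, with $\xi=\varphi^{1/2}$ and modular operator $\Delta$. Then $N\xi$ is a core for $\Delta^{1/2}$, and $\Delta^{1/2}x\xi=\xi x$. The unitaries $\Delta^{it}$ fix $\xi$ and satisfy
$$\Delta^{it}\lambda(a)\rho(b)\Delta^{-it}=\lambda(\sigma^\varphi_t(a))\rho(\sigma^\varphi_t(b)).$$

Finally, let $b=b^*$, and let $\nu$ be the joint spectral measure of the commuting operators $\lambda(b),\rho(b)$ at a vector $\zeta$. Then
$$\|[f(b),\zeta]\|^2=\int|f(s)-f(t)|^2\,d\nu(s,t).\tag{1}$$
In particular, $\|[f(b),\zeta]\|\le\|[b,\zeta]\|$ if $f$ is $1$-Lipschitz.

## 2. A Poincaré inequality in a corner

We use the maximality and level set arguments of [C76, CS], arranged as in [M17].

**Lemma 3.** *Let $M$ be a full factor. There are a nonzero corner $N=pMp$, a faithful normal state $\varphi$ on $N$ with $\xi=\varphi^{1/2}$, a constant $K$, and $a_1,\dots,a_n\in N$ such that $\zeta_j:=a_j\xi=\xi a_j^*$ and*
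$$\|x-\varphi(x)\|_\varphi\le K\sum_j\|[x,\zeta_j]\|\qquad(x\in N).$$

*Proof.* Fix a normal state $\varphi_0$ on $M$. There are $\eta_1,\dots,\eta_n\in L^2(M)_+$ and $\varepsilon>0$ such that no projection $q$ satisfies both
$$E(q):=\sum_j\|[q,\eta_j]\|^2\le\varepsilon\quad\text{and}\quad\tfrac1{10}\le\varphi_0(q)\le\tfrac9{10}.$$
Indeed, otherwise there is a net of projections $q_i$ with $\varphi_0(q_i)\in[\frac1{10},\frac9{10}]$ and $[q_i,\eta]\to0$ for all $\eta\in L^2(M)_+$. It is centralizing, because
$$|\langle(yq_i-q_iy)\eta,\eta\rangle|\le2\|y\|\,\|\eta\|\,\|[q_i,\eta]\|.$$
But $\|q_i-z\|_{\varphi_0}^2\ge9/100$ for every scalar $z$, contradicting fullness.

Rescale the $\eta_j$ and $\varepsilon$ so that $\sum_j\|\eta_j\|^2\le1/10$, and put $\psi=\varphi_0+\sum_j\langle\,\cdot\,\eta_j,\eta_j\rangle$. Then $1\le\psi(1)\le11/10$, and for projections $q$,
$$E(q)\le\varepsilon\ \Longrightarrow\ \psi(q)\notin[\tfrac15,\tfrac9{10}].\tag{2}$$

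*Choice of the corner.* By Zorn's lemma, take a projection $q$ maximal subject to $\psi(q)\le1/5$ and $E(q)\le\varepsilon\psi(q)$. Both conditions hold for $0$ and pass to increasing limits. Put
$$p=1-q\neq0,\qquad N=pMp,\qquad E_p(x)=\sum_j\|[x,p\eta_jp]\|^2\quad(x\in N).$$
By the definition of $\psi$,
$$\sum_j\|x\,p\eta_jp\|^2\le\|x\|_\psi^2\qquad(x\in N).\tag{3}$$
We claim that
$$\varepsilon\psi(g)<E_p(g)\quad\text{for every projection }0\ne g\le p\text{ with }\psi(g)\le\psi(p)/2.\tag{4}$$
For a projection $f$ and $\eta=\eta^*$ we have $\|[f,\eta]\|^2=2\|f\eta(1-f)\|^2$. Also
$$\|(q+g)\eta(p-g)\|^2\le\|q\eta p\|^2+\|g\eta(p-g)\|^2.$$
Hence $E(q+g)\le E(q)+E_p(g)$. If (4) failed for $g$, we would have $E(q+g)\le\varepsilon\psi(q+g)$ and $\psi(q+g)\le\frac15+\frac{11}{20}<\frac9{10}$. Then (2) would give $\psi(q+g)<1/5$, contradicting maximality. This proves (4).

By (3), $\psi(g)=0$ implies $E_p(g)=0$. So (4) also shows that $\psi$ is faithful on $N$.

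*From projections to all elements.* Let $b\in N_+$ satisfy $\psi(\operatorname{supp}b)\le\psi(p)/2$. Let $\nu$ be the sum of the measures in (1) for $b$ and the vectors $p\eta_jp$. Apply (4) to the nonzero projections $1_{(\tau,\infty)}(b^2)$ and integrate over $\tau>0$. With Cauchy–Schwarz and (3), this gives
$$\varepsilon\|b\|_\psi^2\le\int|s^2-t^2|\,d\nu\le\Big(\int(s-t)^2d\nu\Big)^{1/2}\Big(\int(s+t)^2d\nu\Big)^{1/2}\le2E_p(b)^{1/2}\|b\|_\psi.$$
For $y=y^*\in N$, let $m$ be a median of its distribution under $\psi|_N$. Taking $b=(y-m)_\pm$ and using (1), we get $\|y-m\|_\psi\le4\varepsilon^{-1}E_p(y)^{1/2}$. Since $E_p(x^*)=E_p(x)$, splitting into real and imaginary parts gives
$$\inf_{z\in\mathbb C}\|x-z\|_\psi\le8\varepsilon^{-1}E_p(x)^{1/2}\qquad(x\in N).$$
This yields the required inequality with $\varphi=\psi|_N/\psi(p)$ and $\zeta_j=\psi(p)^{-1/2}p\eta_jp$.

By (3), the map $x\xi\mapsto x\zeta_j$ extends to a contraction commuting with $\lambda(N)$. It therefore equals $\rho(a_j^*)$ for some $a_j\in N$. Thus $\zeta_j=\xi a_j^*$, and applying $J$ gives $\zeta_j=a_j\xi$. ∎

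## 3. A gap on narrow spectral bands

Keep the notation of Lemma 3. Let $Q$ be the projection of $L^2(N)$ onto $\xi^\perp$, and put
$$D_j=\lambda(a_j)-\rho(a_j^*),$$
so that $D_j\xi=0$. Call a vector *$\delta$-narrow* if it lies in the range of $P_s=1_{[s-\delta,s+\delta]}(\log\Delta)$ for some $s\in\mathbb R$. The next proof is the polar decomposition argument of [HMV].

**Lemma 4.** *There are $\delta,C>0$ such that $\|Q\eta\|^2\le C\sum_j\|D_j\eta\|^2$ for all $\delta$-narrow $\eta$.*

*Proof.* Put $a_0=1$ and $\zeta_0=\xi$. For $x\in N$ and $r>0$, let
$$d=\sum_{j=0}^n\|x\zeta_j-r\zeta_jx\|.$$
Write $X\approx Y$ if $\|X-Y\|$ is at most $d$ times a constant independent of $x$ and $r$.

Apply (1) in $M_2(N)$, with $f(s)=|s|$, to the operator $\left(\begin{smallmatrix}0&x^*\\x&0\end{smallmatrix}\right)$ and the vector $\left(\begin{smallmatrix}\zeta_j&0\\0&r\zeta_j\end{smallmatrix}\right)$. We get
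$$\|[\,|x|,\zeta_j]\|^2+\|[\,r|x^*|,\zeta_j]\|^2\le2\|x\zeta_j-r\zeta_jx\|^2.$$
By Lemma 3, $|x|\xi\approx\alpha\xi$ and $r|x^*|\xi\approx\beta\xi$ for some $\alpha,\beta\ge0$. The left sides have norms $\|x\xi\|$ and $\|r\xi x\|$, so $\alpha\approx\beta$. Multiply both relations on the right by $a_j^*$, and apply $J$ to the second:
$$|x|\zeta_j\approx\alpha\zeta_j,\qquad r\zeta_j|x^*|\approx\alpha\zeta_j.$$
With the polar decomposition $x=u|x|=|x^*|u$, we obtain
$$\alpha u\zeta_j\approx x\zeta_j\approx r\zeta_jx\approx\alpha\zeta_ju\qquad(0\le j\le n).$$
Lemma 3 applied to $\alpha u$ now gives $Q(x\xi)\approx Q(\alpha u\xi)\approx0$.

For $\eta=x\xi$ we have $x\zeta_j-r\zeta_jx=a_j(\eta-r\Delta^{1/2}\eta)-D_j\eta$, where $D_0=0$. So there is a constant $C_1$ such that
$$\|Q\eta\|\le C_1\Big(\sum_j\|D_j\eta\|+\|\eta-r\Delta^{1/2}\eta\|\Big)\tag{5}$$
for all $r>0$ and $\eta\in N\xi$. Since $N\xi$ is a core, (5) holds on the domain of $\Delta^{1/2}$.

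Choose $\delta>0$ with $C_1(e^{\delta/2}-1)\le1/2$. If $\eta=P_s\eta$, then $Q\eta=P_sQ\eta$ and $D_jQ\eta=D_j\eta$. Applying (5) to $Q\eta$ with $r=e^{-s/2}$ gives
$$\|Q\eta\|\le C_1\sum_j\|D_j\eta\|+\tfrac12\|Q\eta\|.$$
The lemma follows with $C=4nC_1^2$. ∎

## 4. From narrow bands to the whole space

Fix $\delta>0$. Let $\mu$ be the Fejér probability measure
$$d\mu(t)=\frac{\sin^2(\delta t)}{\pi\delta t^2}\,dt,$$
and let $(f_k)_{k\ge1}$ be an orthonormal basis of $L^2(\mathbb R,\mu)$ consisting of real functions.

**Lemma 5.** *Let $h$ be a self-adjoint operator on a Hilbert space, $U_t=e^{ith}$ and $P_s=1_{[s-\delta,s+\delta]}(h)$. For a bounded operator $D$, define the strong integrals*
$$D^{(k)}=\int f_k(t)\,U_tDU_t^*\,d\mu(t).$$
*Then for every vector $\eta$,*
$$\frac1{2\delta}\int\|DP_s\eta\|^2\,ds=\int\|U_tDU_t^*\eta\|^2\,d\mu(t)=\sum_k\|D^{(k)}\eta\|^2.$$
*In particular, $\sum_k|D^{(k)}|^2\le\|D\|^2$.*

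*Proof.* The second equality is Parseval's identity for the function $t\mapsto U_tDU_t^*\eta$.

Since $\int P_s\,ds=2\delta$, both sides of the first equality are bounded quadratic forms in $\eta$. So we may assume that $\eta$ has bounded spectral support. Then $s\mapsto DP_s\eta$ is bounded and compactly supported. By the spectral theorem, its Fourier transform is
$$\int e^{-ist}DP_s\eta\,ds=\frac{2\sin(\delta t)}t\,DU_t^*\eta.$$
The first equality is now Plancherel's theorem. ∎

This is the classical Plancherel formula for a sliding window. Averages over modular spectral bands also appear in recent work on the bicentralizer problem [O26].

**Proof of Theorem 2.** Take $\delta$ and $C$ from Lemma 4, and let $h=\log\Delta$. For any $\eta\in L^2(N)$, apply Lemma 4 to $P_s\eta$ and integrate over $s$. Since $Q$ commutes with $U_t$, Lemma 5 gives
$$\|Q\eta\|^2\le C\sum_{j,k}\|D_j^{(k)}\eta\|^2.$$
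As $f_k$ is real,
$$D_j^{(k)}=\lambda(a_{jk})-\rho(a_{jk}^*),\qquad a_{jk}=\int f_k(t)\,\sigma_t^\varphi(a_j)\,d\mu(t)\in N.$$
From $D_j\xi=0$ and $U_t\xi=\xi$ we get $a_{jk}\xi=\xi a_{jk}^*$. Lemma 5 for $D=\lambda(a_j)$ gives $\sum_ka_{jk}^*a_{jk}\le\|a_j\|^2$. Let $(c_k)$ enumerate the elements $C^{1/2}a_{jk}$. ∎

**Proof of Theorem 1.** Suppose that $M$ is full, and take the data of Theorem 2. The tails $w_m=\sum_{k>m}c_k^*c_k$ belong to $N$ and decrease to $0$. Choose $m$ with $\varphi(w_m)<1/4$, and set
$$T=\sum_{k\le m}|\lambda(c_k)-\rho(c_k^*)|^2+2\lambda(w_m)+2\rho(w_m)\ \in A(N).$$
For $k>m$, use the bound $\|c_k\eta-\eta c_k^*\|^2\le2\|c_k\eta\|^2+2\|\eta c_k^*\|^2$. Theorem 2 then gives
$$T\ge Q,\qquad\langle T\xi,\xi\rangle=4\varphi(w_m)<1.$$
By the second relation, the spectral subspace of $T$ for $[0,1)$ is nonzero. By the first, it meets $\xi^\perp$ trivially. It is therefore one-dimensional, and $(1-T)_+\in A(N)$ has rank one.

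Extend operators on $L^2(N)=pL^2(M)p$ by zero on its orthogonal complement. This identifies $A(N)$ with the closed span of $\lambda(pMp)\rho(pMp)$ in $A(M)$. So $A(M)$ contains a rank one operator. It is irreducible because $M$ is a factor, and an irreducible C\*-algebra containing a nonzero compact operator contains them all.

The converse is the standard argument. Suppose that $A(M)$ contains the compact operators, and let $(x_i)$ be centralizing. Let $a\in M$, $\psi\in M_*^+$ and $y_i=[x_i,a]$. In the bimodule $M_*$, where $(y\psi)(z)=\psi(zy)$, we have
$$y_i\psi=[x_i,a\psi]-a[x_i,\psi]\to0\quad\text{in norm}.$$
Hence $\psi(y_i^*y_i)\le\|y_i\|\,\|y_i\psi\|\to0$, so $[x_i,a]\to0$ strongly. It follows that $[\lambda(x_i),S]\to0$ strongly for all $S\in A(M)$.

Fix a unit vector $\xi_0$. Taking $S=\langle\,\cdot\,,\xi_0\rangle\eta$ and evaluating at $\xi_0$ gives $x_i\eta-\langle x_i\xi_0,\xi_0\rangle\eta\to0$ for every $\eta\in L^2(M)$. Thus $M$ is full. ∎

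## 5. Supplement: the other uses of approximate eigenstates

In [M20], approximate eigenstates are also used to prove two facts about factors that absorb the Araki–Woods $\mathrm{III}_1$ factor $R_\infty$. Lemma 5 replaces them there too.

Let $\varphi_1,\varphi_2$ be faithful normal states on $M$, and put $\xi_i=\varphi_i^{1/2}$. In this section $\Delta$ is the relative modular operator, so $\Delta^{1/2}$ is the closure of $x\xi_1\mapsto\xi_2x$. Conjugation by $U_t=\Delta^{it}$ acts as $\sigma_t^{\varphi_2}$ on $\lambda(M)$ and as $\sigma_t^{\varphi_1}$ on $\rho(M)$.

**Proposition 6.** *Let $\omega$ be an $\operatorname{Ad}U_t$-invariant state on $A(M)$ that is normal on $\lambda(M)$ and on $\rho(M)$. Let $T=T^*\in A(M)$, $\kappa>\omega(T)$ and $\delta>0$.*

*(a) There is a $\delta$-narrow unit vector $\eta$ with $\langle T\eta,\eta\rangle<\kappa$.*

*(b) If $M\cong M\mathbin{\bar\otimes}R_\infty$, there is $x\in M$ with $\|x\xi_1\|=1$, $\ \|x\xi_1-\xi_2x\|<\delta$ and $\langle Tx\xi_1,x\xi_1\rangle<\kappa$.*

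*Proof.* (a) For $L\in\lambda(M)$ and $R\in\rho(M)$, the operator $L^*R+R^*L$ differs by a scalar from
$$|L+R|^2+(\|L\|^2-|L|^2)+(\|R\|^2-|R|^2).$$
So, after a norm approximation and a scalar shift, we may assume that $T=\sum_j|D_j|^2$ is a finite sum with $D_j=L_j-R_j$, $L_j\in\lambda(M)$, $R_j\in\rho(M)$. If (a) fails, Lemma 5 gives, for every $m$,
$$\kappa\le\sum_j\sum_{k\le m}|D_j^{(k)}|^2+2\sum_j\sum_{k>m}\big(|L_j^{(k)}|^2+|R_j^{(k)}|^2\big).$$
Apply $\omega$. The contribution of the tails tends to $0$ by normality.

Let $(\pi,\Omega)$ be the GNS representation of $\omega$. By normality on each side, the vectors $\pi(D_j^{(k)})\Omega$ are the coefficients of $t\mapsto\pi(U_tD_jU_t^*)\Omega$ in the basis $(f_k)$. By invariance, this function has constant norm $\omega(|D_j|^2)^{1/2}$. Parseval's identity gives $\kappa\le\omega(T)$, a contradiction.

(b) By (a) with a smaller $\delta$, and the core property, there are $y\in M$ and $r>0$ with
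$$\|y\xi_1\|=1,\qquad\|y\xi_1-r\xi_2y\|<\delta,\qquad\langle Ty\xi_1,y\xi_1\rangle<\kappa.$$
The factor $R_\infty$ absorbs the Powers factors and the hyperfinite $\mathrm{II}_1$ factor. So $M\cong M\mathbin{\bar\otimes}\bigotimes_{n\ge1}(M_2,\chi)$, where the state $\chi$ has density $\operatorname{diag}(\chi_1,\chi_2)$ with $\chi_1/\chi_2=r^2$. Let $v_n$ be $\chi_2^{-1/2}e_{12}$ in the $n$th copy of $M_2$. Then
$$\|\zeta v_n-rv_n\zeta\|\to0,\qquad\langle av_n\zeta,v_n\zeta\rangle\to\langle a\zeta,\zeta\rangle\qquad(\zeta\in L^2(M),\ a\in M).$$
It suffices to check this for the dense set of $\zeta$ ending in a tail $\chi^{1/2}\otimes\chi^{1/2}\otimes\cdots$. For these, the first expression is eventually zero. The functionals in the second are eventually dominated by $\chi_1^{-1}\langle\,\cdot\,\zeta,\zeta\rangle$ and have the stated limit on each finite tensor subproduct, hence on all of $M$.

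Thus $v_n^*av_n\to a$ weakly, and so $\langle Sv_n\zeta,v_n\zeta\rangle\to\langle S\zeta,\zeta\rangle$ for all $S\in A(M)$. Moreover,
$$v_ny\xi_1-\xi_2v_ny=v_n(y\xi_1-r\xi_2y)+o(1).$$
Take $x=v_ny/\|v_ny\xi_1\|$ with $n$ large. ∎

As in [M20], we combine this with two earlier criteria for a $\mathrm{III}_1$ factor $M$ with separable predual.

* **Connes** [C85, Theorem III.1]. An automorphism $\theta$ is approximately inner if, for all $\zeta_1,\dots,\zeta_n\in L^2(M)$ and $\varepsilon>0$, some $x\ne0$ in $M$ satisfies $\sum_k\|x\zeta_k-\theta(\zeta_k)x\|^2\le\varepsilon\sum_k\|x\zeta_k\|^2$.
* **Haagerup** ([H87]; see [AHHM, Theorem 7.2]). The bicentralizer of $M$ is trivial if the following holds. For every faithful normal state $\varphi$ with $\xi=\varphi^{1/2}$, every $\varepsilon>0$, and every $y\in M$ with $y\xi=\xi y^*$, $\varphi(y)=0$ and $\|y\|_\varphi=1$, some $x\in M$ satisfies
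$$\|x\|_\varphi+\|xy\|_\varphi<3\|[x,y]\|_\varphi,\qquad\|[x,\xi]\|<\varepsilon\|[x,y]\|_\varphi.$$

An automorphism $\theta$ is *weakly inner* if $\lambda(a)\rho(b)\mapsto\lambda(\theta(a))\rho(b)$ extends to an automorphism of $A(M)$.

**Corollary 7** ([M20]). *Let $M\cong M\mathbin{\bar\otimes}R_\infty$ be a factor with separable predual. Then every weakly inner automorphism of $M$ is approximately inner, and $M$ has trivial bicentralizer.*

*Proof.* Let $\theta$ be weakly inner, let $\varepsilon>0$, and let $\zeta_1,\dots,\zeta_n$ be vectors, not all zero. Choose $\varphi_1$ dominating positive multiples of the vector functionals of all $\zeta_k$ and $\zeta_k^*$. As in Lemma 3, $\zeta_k=a_k\xi_1=\xi_1b_k$ for some $a_k,b_k\in M$. Take $\varphi_2=\varphi_1\circ\theta^{-1}$ and
$$\omega(\lambda(\theta(a))\rho(b))=\langle a\xi_1b,\xi_1\rangle,\qquad T=\sum_k\big(|\lambda(\theta(a_k))-\rho(b_k)|^2-\varepsilon|\rho(b_k)|^2\big).$$
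By weak innerness $\omega$ is a state. It is invariant and normal on each side, and $\omega(T)=-\varepsilon\sum_k\|\zeta_k\|^2<0$. Proposition 6(b) with $\kappa=\omega(T)/2$ gives $x$ with $\|x\xi_1\|=1$ and
$$\sum_k\|\theta(a_k)x\xi_1-x\zeta_k\|^2<\varepsilon\sum_k\|x\zeta_k\|^2+\kappa,\qquad\|\theta(a_k)x\xi_1-\theta(\zeta_k)x\|\le\delta\|a_k\|.$$
For small $\delta$, this verifies Connes' criterion.

For Haagerup's criterion, take $\varphi_1=\varphi_2=\varphi$ and $\omega(\lambda(a)\rho(b))=\varphi(a)\varphi(b)$. This is a state on $A(M)$, because $M$ is a factor and the spatial tensor norm is the smallest C\*-norm. For $T=|\rho(y^*)|^2-|\lambda(y)-\rho(y^*)|^2$ we have $\omega(T)=-1$. Proposition 6(b) gives $x$ with
$$\|x\|_\varphi=1,\qquad\|[x,\xi]\|<\varepsilon/2,\qquad\|[x,y]\|_\varphi^2>\tfrac12+\|xy\|_\varphi^2.$$
Both required inequalities follow. ∎

For separable predual, the first assertion is the main statement of [M20, Theorem F]. The second is the step from which [M20] deduces ergodicity of the bicentralizer flow (Theorem D there), using [AHHM]. We do not change that deduction. Triviality of the bicentralizer for all $\mathrm{III}_1$ factors has since been proved by Houdayer and Marrakchi [HM26], with other proofs in [O26, Z26].
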